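\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\dot W^{s,p}}
\newcommand{\ps}{p^\ast}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title{\bf Infinitely many solutions of critical fractional\\ $p$-Laplacian problems with possibly vanishing potentials\thanks{{\em MSC2020:} Primary 35R11, 35B33, Secondary 58E05.
{\em Key Words and Phrases:} fractional $p$-Laplacian, critical exponent, high energy solutions, local Pohozaev inequality, linking.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

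\begin{document}
\maketitle

\begin{abstract}
Perera, Squassina and Yang found one nontrivial solution of a critical fractional $p$-Laplacian equation in $\R^N$ when the coefficient $\mu$ of a subcritical power is large. Under their assumptions on the potentials, we obtain a solution for every $\mu>0$ in an explicit range of powers. Under further assumptions, which allow vanishing and nonsymmetric potentials, we obtain for every $\mu>0$ a sequence of solutions with energies tending to infinity. For $p\ge2$ and $N>sp^2+sp+1$ this holds for all $p$-superlinear subcritical powers. The main step is a compactness theorem valid at every energy level.
\end{abstract}

\section{Introduction and main results}

Let $1<p<\infty$, $0<s<1$ and $N>sp$. The fractional $p$-Laplacian of a smooth function is
\[
(-\Delta)_p^s\,u(x)=2\,\text{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
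\]
This paper concerns the equation
\begin{equation}\label{eq}
(-\Delta)_p^s\,u+V(x)|u|^{p-2}u=\lambda K(x)|u|^{p-2}u+\mu L(x)|u|^{q-2}u+|u|^{\ps-2}u\quad\text{in }\R^N .
\end{equation}
Here $\ps=Np/(N-sp)$, $p<q<\ps$, $\lambda\in\R$, $\mu>0$, and $V,K,L$ are positive and continuous.

Under conditions $(H_1)$ and $(H_2)$ below, Perera, Squassina and Yang \cite{PSY} proved that \eqref{eq} has a nontrivial solution once $\mu$ exceeds a threshold depending on $\lambda$. Mosconi et al.\ \cite{MPSY} then obtained a solution of the corresponding Brezis--Nirenberg problem in bounded domains, using the decay of Sobolev extremals found by Brasco et al.\ \cite{BMS}. More recently, Carl et al.\ \cite{CPT} showed that critical fractional $p$-Laplacian equations in $\R^N$ with suitably integrable weights have any prescribed finite number of solutions if $\mu$ is large enough (see also Perera \cite{P}).

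For other operators one knows infinitely many solutions at a fixed value of the parameter. In bounded domains, Devillanova and Solimini \cite{DS} proved this for the Brezis--Nirenberg problem with $N\ge7$. Their method was extended to the $p$-Laplacian with $N>p^2+p$ by Cao et al.\ \cite{CPY}, to the spectral fractional Laplacian with $N>6s$ by Yan et al.\ \cite{YYY}, and to $-\Delta+(-\Delta)^s$ by Bhakta et al.\ \cite{BBD}. Local equations in $\R^N$ with potentials that are monotone near infinity were treated by Cerami et al.\ \cite{CDS} and, with critical growth, by Zhao et al.\ \cite{ZLL}. The nonlocal results in this list rely on the Caffarelli--Silvestre extension, and hence on linearity. We know of no such result for $(-\Delta)^s_p$ with $p\neq2$. We prove one here for \eqref{eq}, and we also remove the largeness of $\mu$ from the theorems of \cite{PSY} for a range of $q$.

Throughout, $t'=t/(t-1)$, $\jx=(1+|x|^2)^{1/2}$, and
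\[
d=\frac{N-sp}{p}=\frac N{\ps},\qquad a=N-dq=d\,(\ps-q)\in(0,sp).
\]
The assumptions of \cite{PSY}, which are in force in the whole paper, are:
\begin{description}
\item[$(H_1)$] $K,L\in L^\infty(\R^N)$;
\item[$(H_2)$] $K/V\to0$ and $L/V^{a/sp}\to0$ as $|x|\to\infty$.
\end{description}
We write $|\cdot|_t$ for the norm of $L^t(\R^N)$, put $J(t)=|t|^{p-2}t$ and $d\nu=|x-y|^{-N-sp}\,dx\,dy$, and set
\[
\E(u,v)=\int_{\R^{2N}}J(u(x)-u(y))\,(v(x)-v(y))\,d\nu,\qquad [u]^p=\E(u,u).
\]
Let $\W=\{u\in L^{\ps}(\R^N):[u]<\infty\}$, and let $X$ consist of those $u\in\W$ for which $\norm u^p=[u]^p+\int V|u|^p\,dx$ is finite. By a solution of \eqref{eq} we mean a critical point of
\[
\Phi(u)=\frac1p\norm u^p-\int_{\R^N}\Big(\frac\lambda pK|u|^p+\frac\mu qL|u|^q+\frac1{\ps}|u|^{\ps}\Big)dx,\qquad u\in X .
\]
Let $0<\lambda_1\le\lambda_2\le\cdots\to\infty$ be the minimax eigenvalues of $(-\Delta)^s_p\,u+VJ(u)=\lambda KJ(u)$ recalled in Section 2. Our first result needs nothing more from the potentials.

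\begin{theorem}\label{T1}
Assume $(H_1)$ and $(H_2)$. Equation \eqref{eq} has a nontrivial solution for every $\mu>0$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $q+p'>\ps$ and $\lambda\in\R\setminus\{\lambda_k:k\ge1\}$;
\item[\rm(ii)] $q+q'>\ps$ and $\lambda\in\R$.
\end{enumerate}
\end{theorem}

If $N\ge sp^2$, then (i) allows every $q\in(p,\ps)$. If in addition $p\ge2$, so does (ii). For $p=2$, the inequality in (i) is the one found in bounded domains by Barrios et al.\ \cite{BCSS}. The proof adapts the linking arguments of Degiovanni and Lancelotti \cite{DL} and of \cite{MPSY}.

For the main result we use two further conditions:
\begin{description}
\item[$(H_3)$] $V,K,L\in C^1(\R^N)$, and $|x|^{sp}\,V(x)\to\infty$ as $|x|\to\infty$;
\item[$(H_4)$] $|x||\nabla K|/V\to0$ as $|x|\to\infty$, and there are $\kappa\le1$ and $\sigma>0$ such that, for large $|x|$,
\[
x\cdot\nabla V+\kappa\,sp\,V\ge\sigma\,(V+|x||\nabla V|),\qquad
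x\cdot\nabla L+\kappa\,a\,L\le-\sigma\,(L+|x||\nabla L|).
\]
\end{description}
Set
\[
\omega=\min\Big\{\frac1p,\ \frac{N+sp}{2N}\Big\}.
\]

\begin{theorem}\label{T2}
Assume $(H_1)$--$(H_3)$ and one of the following:
\begin{enumerate}
\item[\rm(a)] $(H_4)$ holds and $sp<\omega\,(N-sp-1)$;
\item[\rm(b)] $(H_4)$ holds, $\liminf_{|x|\to\infty}|x|^aL(x)>0$, and $a<\omega\,(N-sp-1)$;
\item[\rm(c)] $N\ge2$, the functions $V,K,L$ are radial, and $a<\omega\,(N-sp)$.
\end{enumerate}
Then, for every $\lambda\in\R$ and every $\mu>0$, equation \eqref{eq} has a sequence of solutions $(u_k)$ with $\Phi(u_k)\to+\infty$.
\end{theorem}

If $p\ge2N/(N+sp)$, in particular if $p\ge2$, then $\omega=1/p$ and the three inequalities read
\[
\text{(a) } N>sp^2+sp+1,\qquad\text{(b) } q>\ps-1+\frac1{N-sp},\qquad\text{(c) } q>\ps-1 .
\]
Thus (a) allows all $q\in(p,\ps)$, and (a) and (b) require no symmetry. As an example, let $V,K,L$ be $\jx^{-\alpha_1},\jx^{-\alpha_2},\jx^{-\alpha_3}$, each multiplied by a positive $C^1$ function that is homogeneous of degree zero near infinity. If $(H_1)$ and $(H_2)$ hold, then $(H_3)$ and $(H_4)$ only add the requirement $\alpha_1<sp$: take $\kappa\le1$ with $\alpha_1/sp<\kappa<\alpha_3/a$. Another example is $V=1$, $K=L=e^{-|x|^2}$. We do not know whether there are infinitely many solutions under $(H_1)$ and $(H_2)$ alone, and we do not claim that the numerical restrictions are optimal.

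We approximate \eqref{eq} by compact problems. Let $w(x)=\jx^{-3d}$, so that $w\in L^{\ps}(\R^N)$. For $0\le\eps\le\ps-q$ put $p_\eps=\ps-\eps$ and
\[
F_\eps(x,t)=\frac{\lambda K-V}p|t|^p+\frac{\mu L}q|t|^q+\frac{w^\eps}{p_\eps}|t|^{p_\eps},\qquad
\Phi_\eps(u)=\frac1p[u]^p-\int_{\R^N}F_\eps(x,u)\,dx,
\]
so that $\Phi_0=\Phi$. For a vector field $Z$ let
\[
k_Z(x,y)=\dv Z(x)+\dv Z(y)-(N+sp)\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}.
\]
We call a critical point $u$ of $\Phi_\eps$ \emph{stationary} if, for all $Z\in C_c^\infty(\R^N,\R^N)$,
\begin{equation}\label{stat}
P_\eps(u,Z):=\frac1p\int_{\R^{2N}}|u(x)-u(y)|^p\,k_Z\,d\nu-\int_{\R^N}\big(F_\eps\dv Z+Z\cdot\nabla_xF_\eps\big)(x,u)\,dx=0 .
\end{equation}
In bounded domains, identities of this type were proved by Djitte et al.\ \cite{DFW} for $p=2$ and by Ortega \cite{O} for $s>1/2-1/p$. We avoid any restriction on $s$ by showing that our minimax levels contain stationary critical points. Theorem \ref{T2} then follows from the next proposition.

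\begin{proposition}\label{comp}
Under the assumptions of Theorem \ref{T2}, let $\eps_n\to0$ and let $u_n$ be a stationary critical point of $\Phi_{\eps_n}$, radial in case {\rm(c)}. If $(u_n)$ is bounded in $X$, then along a subsequence $u_n$ converges in $X$ to a solution $u$ of \eqref{eq}, and $\Phi_{\eps_n}(u_n)\to\Phi(u)$.
\end{proposition}

The idea of applying a local Pohozaev identity to subcritical approximations, with a cutoff placed in an annulus free of concentration, is due to \cite{DS}. The use of monotonicity of the potential at infinity comes from \cite{CDS}. Our argument differs in two main respects. A cancellation in the kernel $k_Z$ bounds the nonlocal errors by averages of $|u|$ of order less than $p$, without any extension (Lemma \ref{poh}). An iteration over level sets replaces the bubble decomposition and the potential estimates (Lemma \ref{iter}).

\section{Tools from critical point theory}

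Let $\Sigma$ be the unit sphere of $X$, let $\pi(u)=u/\norm u$, and let $\Psi(u)=(\int K|u|^p\,dx)^{-1}$ on $\Sigma$. Let $i$ be the $\mathbb Z_2$-cohomological index of Fadell and Rabinowitz. It is monotone: $i(A)\le i(B)$ if there is an odd continuous map $A\to B$. The eigenvalues in Theorem \ref{T1} are
\[
\lambda_k=\inf\{\sup\Psi(M):M\subset\Sigma\text{ symmetric},\ i(M)\ge k\}.
\]
Let $S=\inf\{[u]^p:u\in\W,\ |u|_{\ps}=1\}$. We quote the following from \cite[Propositions 1.1 and 1.2, Section 2, Lemma 4.2, and the proof of Proposition 4.3]{PSY}.

\begin{proposition}\label{known}
Assume $(H_1)$ and $(H_2)$.
\begin{enumerate}
\item[\rm(i)] The embeddings of $X$ in $L^p(K\,dx)$ and $L^q(L\,dx)$ are compact.
\item[\rm(ii)] If $u_n\rightharpoonup u$ in $X$ and $\E(u_n,u_n-u)+\int VJ(u_n)(u_n-u)\,dx\to0$, then $u_n\to u$ in $X$.
\item[\rm(iii)] If $\Phi$ has a Palais--Smale sequence at a level in $(0,\frac sNS^{N/sp})$, then \eqref{eq} has a nontrivial solution.
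\item[\rm(iv)] If $\lambda_k<\lambda_{k+1}$, then $i(\{\Psi\le\lambda_k\})=i(\{\Psi<\lambda_{k+1}\})=k$.
\item[\rm(v)] The solution $u=G(v)$ of $(-\Delta)^s_p\,u+VJ(u)=KJ(v)$ defines an odd continuous map $G:L^p(K\,dx)\to X$. If $v\in X$ and $\norm v_{L^p(K\,dx)}=1$, then $\norm u\le\norm v\,\norm u_{L^p(K\,dx)}$ and $\norm u_{L^p(K\,dx)}\ge\norm v^{-p'}$.
\end{enumerate}
\end{proposition}

Theorem \ref{T1} uses the linking theorem of Yang and Perera \cite{YP}, in the form given in \cite[Theorem 2.2]{PSY}.

\begin{theorem}\label{link}
Let $A_0,B_0\subset\Sigma$ be nonempty, closed, symmetric and disjoint, with $i(A_0)=i(\Sigma\setminus B_0)<\infty$. Given $v\in\Sigma\setminus A_0$ and $R>\rho>0$, put
\begin{gather*}
D=\{tu+\tau v:u\in A_0,\ t,\tau\ge0,\ \norm{tu+\tau v}\le R\},\\
A=\{tu:u\in A_0,\ 0\le t\le R\}\cup\{z\in D:\norm z=R\}.
\end{gather*}
If $\sup\Phi(A)\le\inf\Phi(\rho B_0)$ and $\sup\Phi(D)<\infty$, then $\Phi$ has a Palais--Smale sequence at a level in $[\inf\Phi(\rho B_0),\sup\Phi(D)]$.
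\end{theorem}

For Theorem \ref{T2} we need minimax levels that are large uniformly in $\eps$. The next lemma provides them. Selecting the largest wavelet coefficients is a familiar device in nonlinear approximation (see DeVore et al.\ \cite{DKLT}).

\begin{lemma}\label{odd}
There are $C,\vartheta>0$ and odd continuous maps $h_k:X\to\R^{k-1}$, $k\ge2$, such that $|u|_{\ps}\le Ck^{-\vartheta}[u]$ whenever $h_k(u)=0$.
\end{lemma}

\begin{proof}
Take a sufficiently regular, compactly supported orthogonal wavelet basis $(\psi_j)_{j\in\mathbb N}$ of $L^2(\R^N)$ containing all dyadic scales. Normalize it in $L^{(\ps)'}$ and put $c_j(u)=\int u\psi_j\,dx$. We use the wavelet characterization of homogeneous Besov spaces \cite[Chapter 6]{M}: if $0<s_1<1<p_1$ and $N/p_1-s_1=d$, then on $L^{\ps}(\R^N)$ the Gagliardo seminorm with exponents $(s_1,p_1)$ is equivalent to $\norm{c(u)}_{\ell^{p_1}}$. Apply this to $(s,p)$ and to a pair with $p<p_1<\ps$. The Sobolev inequality for the second pair gives
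\begin{equation}\label{wav}
\norm{c(u)}_{\ell^p}\le C[u],\qquad |u|_{\ps}\le C\norm{c(u)}_{\ell^{p_1}}\le C[u]^{p/p_1}\norm{c(u)}_{\ell^\infty}^{1-p/p_1}.
\end{equation}
Let $b_1(u)\ge b_2(u)\ge\cdots$ be the decreasing rearrangement of $(|c_j(u)|)$. Each $b_l$ is even and continuous. On the open set $\{b_l>b_{l+1}\}$, let $j_l(u)$ be the least $j$ with $|c_j(u)|\ge b_l(u)$. Both $j_l(u)$ and the sign of $c_{j_l(u)}(u)$ are locally constant there. For $l<k$, define the $l$-th component of $h_k(u)$ as
\[
(b_l(u)-b_{l+1}(u))\operatorname{sign}c_{j_l(u)}(u)
\]
on this set and as $0$ elsewhere. Then $h_k$ is odd and continuous. If $h_k(u)=0$, then $b_1(u)=\dots=b_k(u)$, so $\norm{c(u)}_{\ell^\infty}\le k^{-1/p}\norm{c(u)}_{\ell^p}$. Now use \eqref{wav}.
\end{proof}

Jeanjean \cite{J} built dilations into a minimax scheme in order to obtain a Pohozaev identity; see Ambrosio \cite{A} for a solution satisfying the global identity for $(-\Delta)^s_p$. We do the same with all compactly supported vector fields.

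\begin{proposition}\label{minimax}
Assume $(H_1)$--$(H_3)$ and let $\Lambda>0$. There is $C_\Lambda$ such that, for each $\eps\in(0,\ps-q]$, the functional $\Phi_\eps$ has a stationary critical point $u$ with $\Phi_\eps(u)\ge\Lambda$ and $\norm u\le C_\Lambda$. If $V,K,L$ are radial, $u$ can be taken radial.
\end{proposition}

\begin{proof}
\emph{Step 1: bounds and compactness.} Since $p_\eps\ge q$,
\[
\Phi_\eps(u)-\frac1p\Phi_\eps'(u)u\ge\Big(\frac1p-\frac1q\Big)\int\big(\mu L|u|^q+w^\eps|u|^{p_\eps}\big)dx .
\]
Outside a ball we have $|\lambda|K\le V/2$, and inside it $L$ is bounded away from zero. Hence $|\lambda|\int K|u|^p\,dx\le\frac12\norm u^p+C(1+\int L|u|^q\,dx)$. Inserting both estimates in the formula for $\Phi'_\eps(u)u$ gives
\begin{equation}\label{bound}
\norm u^p\le C\big(1+|\Phi_\eps(u)|+|\Phi'_\eps(u)u|\big)
\end{equation}
with $C$ independent of $\eps$. If $u_n\rightharpoonup u$ in $X$, then $|u_n-u|^{p_\eps}\rightharpoonup0$ in $L^{\ps/p_\eps}$. As $w^\eps\in L^{\ps/\eps}$, the embedding $X\subset L^{p_\eps}(w^\eps dx)$ is compact. Together with \eqref{bound} and Proposition \ref{known}(i),(ii), this shows that $\Phi_\eps$ satisfies the Palais--Smale condition.

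\emph{Step 2: the level.} Fix $\rho$ with $\rho^p/p=\Lambda+1$, and let $N_k=\{u:\norm u=\rho,\ h_k(u)=0\}$. By Lemma \ref{odd}, any sequence $v_k\in N_k$ tends to $0$ in $L^{\ps}$, and hence weakly in $X$. We also have $\int w^\eps|u|^{p_\eps}dx\le|w|_{\ps}^\eps|u|_{\ps}^{p_\eps}$. So by Proposition \ref{known}(i) we can fix $k$, independent of $\eps$, with $\Phi_\eps\ge\Lambda$ on $N_k$.

Let $\Phi_*\ge\Phi_\eps$ be the functional obtained by dropping the term containing $w^\eps$. In a $k$-dimensional subspace of $X$, take a closed ball $D$ centered at $0$, of radius larger than $\rho$, such that $\Phi_*\le0$ on $\partial D$. Let $\Gamma$ be the set of odd continuous maps $D\to X$ equal to the identity on $\partial D$, and put
\[
c=\inf_{\gamma\in\Gamma}\max_D\Phi_\eps\circ\gamma .
\]
For $\gamma\in\Gamma$, the Borsuk--Ulam theorem gives a zero of $h_k\circ\gamma$ on the boundary of $\{v\in D:\norm{\gamma(v)}<\rho\}$. Thus $\gamma(D)$ meets $N_k$, and $\Lambda\le c\le\max_D\Phi_*$. The set $\mathcal K$ of critical points at level $c$ is compact and symmetric, and it is nonempty by the deformation lemma. By \eqref{bound}, it remains to find a stationary point in $\mathcal K$.

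\emph{Step 3: stationarity.} Suppose there is none. Each $P_\eps(\cdot,Z)$ is continuous, so there are fields $Z_1,\dots,Z_m$ such that $(P_\eps(u,Z_j))_{j\le m}\ne0$ for all $u\in\mathcal K$. For small $z\in\R^m$, the map $\phi_z=\mathrm{id}+\sum z_jZ_j$ is a diffeomorphism; denote its Jacobian by $j_z$. Changing variables in $I(z,u):=\Phi_\eps(u\circ\phi_z^{-1})$ gives
\[
I(z,u)=\frac1p\int|u(x)-u(y)|^p\,\frac{j_z(x)j_z(y)\,|x-y|^{N+sp}}{|\phi_z(x)-\phi_z(y)|^{N+sp}}\,d\nu-\int F_\eps(\phi_z(x),u(x))\,j_z(x)\,dx .
\]
The quotient is smooth in $z$, with bounds uniform in $x\ne y$, and $\phi_z$ is the identity outside a fixed compact set. Therefore $\nabla_zI$ exists, is continuous in $(z,u)$ and even in $u$, and $\partial_{z_j}I(0,u)=P_\eps(u,Z_j)$. The map $(z,u)\mapsto u\circ\phi_z^{-1}$ is continuous into $L^{\ps}$, and the same change of variables shows that its norm in $X$ is continuous. By uniform convexity it is continuous into $X$.

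Since $\mathcal K$ is compact, there are $\beta,z_0>0$ and a symmetric open neighborhood $\mathcal N\subset\{\Phi_\eps>0\}$ of $\mathcal K$ on which $\nabla_zI(0,\cdot)$ is bounded and
\[
\nabla_zI(z,u)\cdot\nabla_zI(0,u)\ge\beta\qquad\text{for }|z|\le z_0 .
\]
Let $\chi:X\to[0,1]$ be even, continuous, supported in $\mathcal N$, and equal to $1$ on a neighborhood $\mathcal U$ of $\mathcal K$. For a small fixed $\tau>0$ put $z(u)=-\tau\chi(u)\nabla_zI(0,u)$ and $\eta_1(u)=u\circ\phi_{z(u)}^{-1}$. Then $\eta_1$ is odd and continuous, it is the identity outside $\mathcal N$, and $\Phi_\eps\circ\eta_1\le\Phi_\eps-\tau\beta\chi$.

The equivariant deformation lemma \cite[Section II.3]{Str} gives $\delta\in(0,\tau\beta/2)$ and an odd continuous map $\eta_2:X\to X$ that does not increase $\Phi_\eps$, fixes $\{\Phi_\eps\le0\}$ pointwise, and maps $\{\Phi_\eps\le c+\delta\}$ into $\{\Phi_\eps\le c-\delta\}\cup\mathcal U$. Take $\gamma\in\Gamma$ with $\Phi_\eps\circ\gamma\le c+\delta$. Then $\eta_1\circ\eta_2\circ\gamma\in\Gamma$ and $\Phi_\eps\le c-\delta$ on its image, a contradiction.

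If $V,K,L$ are radial, we argue in the subspace of radial functions. Averaging test functions over $O(N)$ shows that critical points in this subspace are critical in $X$. For radial $u$, the number $P_\eps(u,Z)$ does not change when $Z$ is replaced by its average $\int_{O(N)}g^{-1}Z(g\,\cdot)\,dg$. So the $Z_j$ can be chosen equivariant, and then $\eta_1$ preserves radial functions.
\end{proof}

\section{Preliminaries}

The goal of this section is Proposition \ref{comp}. Let $\ell=\max\{p-1,p/2\}$, so that $\ell<p$. For $u\in\W$ put
\[
T_u(x,r)=\Big(\int_{\R^N}\frac{r^{sp}\,|u(y)|^\ell}{(r+|x-y|)^{N+sp}}\,dy\Big)^{1/\ell}.
\]
By H\"older's inequality, the same expression with a smaller positive exponent in place of $\ell$ is at most $CT_u(x,r)$, and
\begin{equation}\label{Tb}
T_u(x,r)\le Cr^{-d}|u|_{\ps}.
\end{equation}

By $(H_2)$ we have $L\le CV^{a/sp}$, where $a/sp=(\ps-q)/(\ps-p)$, and $|\lambda|K\le V/4$ outside a ball. Young's inequality therefore gives, uniformly in $\eps\in[0,\ps-q]$,
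\begin{equation}\label{growth}
|\lambda|K+\mu L|t|^{q-p}+w^\eps|t|^{p_\eps-p}\le\tfrac12V+C\big(|t|^{\ps-p}+\jx^{-sp}\big).
\end{equation}
Hence on each ball $B_r(x_0)$ with $r\le\max\{4,|x_0|/2\}$, every critical point $u$ of $\Phi_\eps$ satisfies
\begin{equation}\label{sub}
\begin{gathered}
\E(u,\varphi)+\int W|u|^{p-1}|\varphi|\,dx\le C_0\int\big(|u|^{\ps-1}+r^{-sp}|u|^{p-1}\big)|\varphi|\,dx\\
\text{for all $\varphi\in\W$ supported in $B_r(x_0)$ with $u\varphi\ge0$,}
\end{gathered}
\end{equation}
with $W=V/2$ and a fixed constant $C_0$. Property \eqref{sub} passes to smaller balls. It is also preserved, with a rescaled $W$ and the same $C_0$, by the maps $u\mapsto R^du(y+R\,\cdot)$, which leave $[u]$ and $|u|_{\ps}$ unchanged.

We begin with a variant, for critical growth, of the local boundedness estimate of Di Castro et al.\ \cite{DKP}.

\begin{lemma}\label{reg}
There are $\theta_0,C>0$, depending only on $N,s,p,C_0$, with the following property. Let $u\in\W$ satisfy \eqref{sub} with some $W\ge0$, and let $\int_{B_r(x_0)}|u|^{\ps}dx\le\theta_0$. Then, with $B=B_{r/2}(x_0)$ and $T=T_u(x_0,r)$,
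\[
\norm u_{L^\infty(B)}\le CT,\qquad\int_{B\times B}|u(x)-u(y)|^p\,d\nu+\int_B\big(W|u|^p+|u|^{\ps}\big)dx\le Cr^{N-sp}\,T^p .
\]
\end{lemma}

\begin{proof}
We may assume $x_0=0$, $r=1$ and $T>0$. Let $k\ge0$, $z=(u-k)^+$ and $1/2\le R_1<R_2\le1$. Take a cutoff $\zeta$ equal to $1$ on $B_{R_1}$, supported in $B_{(R_1+R_2)/2}$, with $|\nabla\zeta|\le C/(R_2-R_1)$. We test \eqref{sub} with $z\zeta^p$. For $x,y\in B_{R_2}$ we use the pointwise inequality from the proof of \cite[Theorem 1.4]{DKP}:
\begin{multline*}
J(u(x)-u(y))\big((z\zeta^p)(x)-(z\zeta^p)(y)\big)\\
\ge c\,|(z\zeta)(x)-(z\zeta)(y)|^p-C\max\{z(x),z(y)\}^p\,|\zeta(x)-\zeta(y)|^p .
\end{multline*}
For $x\in\operatorname{supp}\zeta$ and $y\notin B_{R_2}$, the left side is at least $-|u(y)|^{p-1}z(x)$, and $|x-y|\ge c\,(R_2-R_1)(1+|y|)$. On the right of \eqref{sub} we write $u=z+k$. The resulting term
\[
C\int z^{\ps}\zeta^p\,dx\le C\theta_0^{sp/N}|z\zeta|_{\ps}^p
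\]
is absorbed by the Sobolev inequality if $\theta_0$ is small. We obtain
\begin{equation}\label{cacc}
[z\zeta]^p+\int Wz^p\zeta^p\,dx\le\frac C{(R_2-R_1)^{N+p}}\int_{B_{R_2}}\Big(z^p+\big(T^{p-1}+k^{p-1}+k^{\ps-1}\big)z\Big)dx .
\end{equation}
The same holds for $-u$. Taking $k=0$ for both signs,
\begin{equation}\label{cacc0}
[u\zeta]^p+\int W|u|^p\zeta^p\,dx\le C(R_2-R_1)^{-N-p}\big(\norm u_{L^p(B_{R_2})}^p+T^p\big).
\end{equation}
Put $g(R)=\norm u_{L^{\ps}(B_R)}$. Interpolating $L^p$ between $L^\ell$ and $L^{\ps}$ and using Young's inequality, we deduce $g(R_1)\le\frac12g(R_2)+C(R_2-R_1)^{-C}T$. The usual iteration \cite[Lemma 6.1]{G} yields $g(3/4)\le CT$. The integral estimate of the lemma now follows from \eqref{cacc0} and $g^{\ps}\le\theta_0^{sp/N}g^p$.

Next let $k\ge T$ and put
\[
k_j=(1-2^{-j-1})k,\qquad B^j=B_{1/2+2^{-j-2}},\qquad Y_j=k^{-p}\int_{B^j}\big((u-k_j)^+\big)^p\,dx .
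\]
Then $|B^j\cap\{u>k_{j+1}\}|\le C2^{jp}Y_j$ and $\int_{B^j}(u-k_{j+1})^+dx\le C2^{jp}kY_j$. So \eqref{cacc} at level $k_{j+1}$, with the H\"older and Sobolev inequalities, gives
\[
Y_{j+1}\le C^{j+1}(1+k^{\ps-p})\,Y_j^{1+sp/N}.
\]
Since $(\ps-p)N/sp=\ps$, it follows that $Y_j\to0$ if $(1+k^{\ps})Y_0$ is below a fixed positive constant \cite[Lemma 7.1]{G}. Now $Y_0\le C(T/k)^p$, and $k^{\ps}Y_0\le C\theta_0$ because only points where $u>k/2$ contribute to $Y_0$. Taking $\theta_0$ small and $k$ a large multiple of $T$, we get $u\le k$ in $B_{1/2}$. The same argument applies to $-u$.
\end{proof}

For an affine field $Z_0(x)=\xi+\kappa(x-x_0)$, with $\xi\in\R^N$ and $\kappa\in\R$, define $Q=\kappa(NF_\eps-d\,t\,\partial_tF_\eps)+Z_0\cdot\nabla_xF_\eps$. Explicitly,
\begin{multline}\label{Q}
Q(x,t)=\frac1p\big(\kappa sp\,(\lambda K-V)+Z_0\cdot\nabla(\lambda K-V)\big)|t|^p+\frac\mu q\big(\kappa aL+Z_0\cdot\nabla L\big)|t|^q\\
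+\frac\eps{p_\eps}\Big(\kappa d-3d\,\frac{Z_0\cdot x}{\jx^2}\Big)w^\eps|t|^{p_\eps}.
\end{multline}
The following is our local Pohozaev inequality.

\begin{lemma}\label{poh}
Let $u$ be a stationary critical point of $\Phi_\eps$ with $|u|_{\ps}\le C_1$, and let $0<2r\le\max\{4,|x_0|/2\}$. There is a smooth $\eta$ with $\one_{B_r(x_0)}\le\eta\le\one_{B_{2r}(x_0)}$ such that
\[
\Big|\int\eta\,Q(x,u)\,dx\Big|\le C\Big(|\kappa|+\frac{|\xi|}r\Big)\,r^{N-sp}\,T_u(x_0,r)^p .
\]
The constant $C$ depends on $C_1$, but not on $u,\eps,x_0,r,\xi,\kappa$.
\end{lemma}

\begin{proof}
Put $\Theta=|\kappa|+|\xi|/r$ and $T=T_u(x_0,r)$. Balls with no center indicated are centered at $x_0$.

\emph{Step 1: a good annulus.} Divide $B_{2r}\setminus B_r$ into a fixed number, larger than $C_1^{\ps}/\theta_0$, of annuli of equal width $16h$. Then $h$ is a fixed multiple of $r$. On one of these annuli, say $B_{R+8h}\setminus B_{R-8h}$, the integral of $|u|^{\ps}$ is at most $\theta_0$. Let $M=B_{R+2h}\setminus B_{R-2h}$. Apply Lemma \ref{reg} to the balls $B_{8h}(z)$, with $z$ in an $h$-net of $\partial B_R$ of bounded cardinality. Since $T_u(z,8h)\le CT$, we get $|u|\le CT$ on $M$ and
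\begin{equation}\label{safe}
\int_{\{x\in M,\ |x-y|<h\}}|u(x)-u(y)|^p\,d\nu+\int_M\big(V|u|^p+|u|^{\ps}+r^{-sp}|u|^p\big)dx\le Cr^{N-sp}T^p .
\end{equation}
Choose $\eta\in C_c^\infty(B_{R+h},[0,1])$ equal to $1$ near $\overline{B_{R-h}}$, with $|\nabla\eta|\le C/r$. Put $Z=\eta Z_0$, so that $|k_Z|\le C\Theta$, and
\[
H_{xy}(t,\tau)=\frac1p|t-\tau|^p\,k_Z(x,y)-\kappa d\,J(t-\tau)\,(\eta(x)t-\eta(y)\tau).
\]
Note that $H_{xy}(t,\tau)=H_{yx}(\tau,t)$. Subtracting $\kappa d\,\Phi_\eps'(u)(\eta u)=0$ from \eqref{stat} gives
\[
\int H_{xy}(u(x),u(y))\,d\nu=\int\eta\,Q(x,u)\,dx+\int_MF_\eps(x,u)\,Z_0\cdot\nabla\eta\,dx .
\]
By \eqref{growth} and \eqref{safe}, the last integral is bounded in absolute value by $C\Theta r^{N-sp}T^p$. We have to prove the same bound for the left side.

\emph{Step 2: cancellation.} We have $k_{Z_0}=\kappa dp$. Hence $H_{xy}\equiv0$ if $\eta=1$ near both $x$ and $y$, or if $\eta=0$ near both. In particular,
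\begin{equation}\label{van}
H_{xy}\equiv0\quad\text{if $x,y\notin B_{2r}$, or if $|x-y|<h$ and $(x,y)\notin M\times M$.}
\end{equation}
Fix $x\notin M$. The field $Y=(\eta-\eta(x))Z_0$ vanishes near $x$ and grows at most linearly. Moreover $H_{xy}(t,0)=|t|^pk_Y(x,y)/p$ and
\[
\frac{k_Y(x,y)}{|x-y|^{N+sp}}=\dv_y\frac{Y(y)}{|x-y|^{N+sp}} .
\]
The flux of the last field through a sphere of large radius $\varrho$ is $O(\varrho^{-sp})$. Therefore
\[
\int_{\R^N}\frac{H_{xy}(t,0)}{|x-y|^{N+sp}}\,dy=0\qquad\text{for }x\notin M,\ t\in\R .
\]
By \eqref{van} and $u\in L^{\ps}$, the function $\one_{M^c}(x)H_{xy}(u(x),0)$ is $\nu$-integrable. So, without changing the integral, we may replace $H_{xy}(u(x),u(y))$ by
\[
\widetilde H(x,y)=H_{xy}(u(x),u(y))-\one_{M^c}(x)H_{xy}(u(x),0)-\one_{M^c}(y)H_{xy}(0,u(y)).
\]

\emph{Step 3: the estimate.} If $|x-y|<h$, then $\widetilde H$ vanishes unless $x,y\in M$, and in that case
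\[
|\widetilde H|\le C\Theta\big(|u(x)-u(y)|^p+T^pr^{-p}|x-y|^p\big).
\]
By \eqref{safe}, these pairs contribute at most $C\Theta r^{N-sp}T^p$.

For the remaining pairs we use
\begin{align*}
|H_{xy}(t,\tau)-H_{xy}(t,0)-H_{xy}(0,\tau)|&\le C\Theta\max\{|t|,|\tau|\}^{p-1}\min\{|t|,|\tau|\}\\
&\le C\Theta\big(|t|^\ell|\tau|^{p-\ell}+|t|^{p-\ell}|\tau|^\ell\big).
\end{align*}
The first inequality is clear if $|t|/2\le|\tau|\le2|t|$, and otherwise follows from the mean value theorem in the smaller variable. The second holds because $\ell\ge p-1$. Thus
\[
|\widetilde H|\le C\Theta\big(|u(x)|^\ell|u(y)|^{p-\ell}+|u(x)|^{p-\ell}|u(y)|^\ell+T^p\one_M(x)+T^p\one_M(y)\big).
\]
Over $\{|x-y|\ge h\}$, the last two terms contribute at most $C\Theta r^{N-sp}T^p$. For the first two, \eqref{van} and symmetry let us assume $x\in B_{2r}$, and then $|x-y|\ge c\,(r+|y-x_0|)$. For $e\in\{\ell,p-\ell\}$ we have $e\le\ell$, so
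\[
\int_{B_{2r}}|u|^e\,dx\le Cr^NT^e,\qquad\int_{\R^N}\frac{|u(y)|^e\,dy}{(r+|y-x_0|)^{N+sp}}\le Cr^{-sp}T^e .
\]
Multiplying these estimates gives the required bound.
\end{proof}

Next we show that an inequality of this kind excludes concentration. Step 1 below is a nonlocal form of the truncation estimate of B\'enilan et al.\ \cite{B6}.

\begin{lemma}\label{iter}
Let $e_0\in[p,\ps)$ and $b>0$ satisfy $N-de_0<\omega b$. Let $(v_n)$ be bounded in $\W$ and satisfy \eqref{sub} on $B_4(0)$ with $W=0$. Assume that $v_n\to v_\infty$ a.e.\ in $B_2(0)$, where $v_\infty\in L^\infty(B_2(0))$. Assume also that, for some $C,r_1>0$ and all $n$,
\begin{equation}\label{morrey}
\int_{B_r(x)}|v_n|^{e_0}\,dy\le Cr^b\big(1+T_{v_n}(x,r)\big)^p\qquad\text{for }x\in B_2(0),\ 0<r\le r_1 .
\end{equation}
Then $v_n\to v_\infty$ in $L^{\ps}(B_1(0))$.
\end{lemma}

\begin{proof}
We write $v=v_n$. No constant below depends on $n$ or on the level $t$. As in the previous proof, there are a fixed $h>0$ and a radius $R=R_n\in(1,2)$ such that $B_{R+2h}\setminus B_{R-2h}\subset B_2\setminus B_1$ and the integral of $|v|^{\ps}$ over this annulus is at most $\theta_0$. By Lemma \ref{reg} and \eqref{Tb}, there is a fixed $t_0>1+\norm{v_\infty}_{L^\infty(B_2)}$ with
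\begin{equation}\label{ring}
|v|\le t_0\quad\text{on }B_{R+h}\setminus B_{R-h}.
\end{equation}
For $t\ge t_0$ put
\[
E_t=B_R\cap\{|v|>t\},\qquad m(t)=\int_{E_t}|v|^{\ps-1}dx .
\]
Since $|E_{t_0}|\to0$, H\"older's inequality gives $m(t_0)\to0$ as $n\to\infty$. We claim that there are $M\ge2$ and $\alpha>0$ such that, for large $n$,
\begin{equation}\label{rec}
m(Mt)\le Ct^p\,m(t)^{1+\alpha}\qquad\text{for all }t\ge t_0 .
\end{equation}
To prove this we may assume $m(t)>0$. Define $\delta>0$ by $m(t)=\delta^d$.

\emph{Step 1: the distribution function.} Let $g(\tau)=\min\{(|\tau|-t)^+,t\}\operatorname{sign}\tau$ and $\varphi=\one_{B_R}\,g(v)$. By \eqref{ring}, $\one_{B_R}$ can be replaced here by a smooth cutoff, so $\varphi$ is admissible in \eqref{sub}. On $B_{R+h}$ we have $\varphi=g(v)$. Since $g$ is nondecreasing and $1$-Lipschitz,
\[
J(v(x)-v(y))(\varphi(x)-\varphi(y))\ge|\varphi(x)-\varphi(y)|^p\qquad\text{for }x,y\in B_{R+h}.
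\]
If $x\in E_t$ and $y\notin B_{R+h}$, the left side is at least $-t|v(y)|^{p-1}$, the right side is at most $t^p$, and $|x-y|\ge h$. Hence
\[
[\varphi]^p\le\E(v,\varphi)+Ct^p|E_t|\le Ct\,m(t).
\]
As $|\varphi|=t$ on $E_{2t}$, the Sobolev inequality gives $|E_{2t}|\le Ct^{-\bar p}\,m(t)^{\ps/p}$, where $\bar p=\ps/p'$. We apply this at all levels above $t$, recall that $m$ is nonincreasing, and also use $|E_\tau|\le C\tau^{-\ps}$. This gives
\[
|E_\tau|\le C\delta^N\min\{(\tau\delta^d)^{-\bar p},(\tau\delta^d)^{-\ps}\}\qquad\text{for }\tau\ge2t .
\]
Integrating in $\tau$,
\begin{equation}\label{Le}
\int_{E_{2t}}|v|^e\,dx\le C_e\,\delta^{N-de}\qquad\text{for }\bar p<e<\ps .
\end{equation}

\emph{Step 2: the choice of scale.} Fix $\omega_1\in(0,\omega)$ with $N-de_0<\omega_1b$, and put $r=\delta^{\omega_1}$. Since $m(t)\le m(t_0)$, we have $r\le\min\{r_1,1\}$ for large $n$. The exponent $e=\ps(1-\omega_1)$ satisfies
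\[
\ps>e>\ps(1-\omega)=\max\{\bar p,\,p/2\}\ge\ell,\qquad N-de=N\omega_1 .
\]
Since $|v|\ge1$ on $E_{2t}$, \eqref{Le} gives $\int_{E_{2t}}|v|^\ell dx\le Cr^N$. Split the integral defining $T_v$ over $E_{2t}$, over $B_{R+h}\setminus E_{2t}$, where $|v|\le2t$, and over $\R^N\setminus B_{R+h}$. We obtain
\begin{equation}\label{Tt}
T_v(x,r)\le Ct\qquad\text{for all }x\in B_R .
\end{equation}

\emph{Step 3: covering.} Call $x\in B_R$ bad if $\int_{B_{r/2}(x)}|v|^{\ps}dy>\theta_0$. If $x$ is not bad, Lemma \ref{reg} and \eqref{Tt} give $|v|\le Mt$ a.e.\ in $B_{r/4}(x)$, with a fixed $M\ge2$. A maximal $r$-separated set of bad points has at most $|v|_{\ps}^{\ps}/\theta_0$ elements. So, up to a null set, $E_{Mt}$ is covered by a bounded number of balls of radius $r$ centered in $B_R$. By \eqref{morrey} and \eqref{Tt},
\[
\int_{E_{Mt}}|v|^{e_0}\,dx\le Ct^p\delta^{\omega_1b}.
\]
Since $\bar p<\ps-1<\ps$, we can write $\ps-1=\vartheta e_0+(1-\vartheta)e_1$ with a small $\vartheta\in(0,1)$ and $e_1\in(\bar p,\ps)$. H\"older's inequality and \eqref{Le} now give
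\[
m(Mt)\le Ct^p\,\delta^{\vartheta\omega_1b+(1-\vartheta)(N-de_1)}=Ct^p\,\delta^{\,d+\vartheta(\omega_1b-N+de_0)} .
\]
This is \eqref{rec}.

\emph{Step 4: iteration.} Put $m_j=m(M^jt_0)$, so that $m_{j+1}\le C_2M^{pj}m_j^{1+\alpha}$. Fix $M_1\ge2M$ with $M_1^\alpha\ge M^p$. For large $n$ we have $C_2M_1m_0^\alpha\le1$, and induction gives $m_j\le M_1^{-j}m_0$. Therefore
\[
\int_{E_{t_0}}|v_n|^{\ps}dx\le\sum_{j\ge0}M^{j+1}t_0\,m_j\le Cm_0\to0 .
\]
Finally, $v_n\one_{\{|v_n|\le t_0\}}\to v_\infty$ in $L^{\ps}(B_1)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Along a subsequence, $u_n\to u$ weakly in $X$ and a.e. We have
\begin{equation}\label{dom}
w^\eps|t|^{p_\eps-1}\le w^{\ps-1}+|t|^{\ps-1},\qquad w^\eps|t|^{p_\eps}\le w^{\ps}+|t|^{\ps}.
\end{equation}
Each nonlinear expression in $\Phi_{\eps_n}'(u_n)$ converges a.e.\ and is bounded in the corresponding dual Lebesgue space, so it converges weakly. Thus $u$ solves \eqref{eq}. Lemma \ref{reg}, applied on small balls, shows that $u$ is locally bounded.

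\emph{Step 1: convergence in $L^{\ps}_{\rm loc}$.} Let $x_0$ range over a bounded set, let $r\le1/3$, and take $Z_0=x-x_0$. On $B_{2r}(x_0)$ the last term of \eqref{Q} is nonnegative, because $|x|/\jx^2\le1/2$. If $r$ is small enough, then also $aL+Z_0\cdot\nabla L\ge c>0$ there. Since $q>p$, it follows that $Q(x,t)\ge c|t|^q-C$. Lemma \ref{poh} gives
\[
\int_{B_r(x_0)}|u_n|^q\,dx\le Cr^{N-sp}\big(1+T_{u_n}(x_0,r)\big)^p .
\]
In each of the cases (a)--(c) we have $a<\omega(N-sp)$. So Lemma \ref{iter}, with $e_0=q$ and $b=N-sp$, applies to $u_n(y+\cdot)$ for every $y$. Hence $u_n\to u$ in $L^{\ps}_{\rm loc}(\R^N)$.

\emph{Step 2: no concentration near infinity.} We claim that there are $c_0\in(0,1/2]$ and $R_0$ such that
\begin{equation}\label{far}
\int_{B_{c_0|y|}(y)}|u_n|^{\ps}dx\le\theta_0\qquad\text{for all $n$ and all }|y|\ge R_0 .
\end{equation}
In case (c) this holds because the number of disjoint rotated copies of $B_{c_0|y|}(y)$ tends to infinity as $c_0\to0$.

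In cases (a) and (b), take $\kappa,\sigma$ from $(H_4)$ and
\[
Z_0=x_0+\kappa(x-x_0)=x+(\kappa-1)(x-x_0).
\]
There is $\sigma_1\in(0,1/6]$ such that $|Z_0-x|\le\min\{\sigma,1/3\}|x|$ on $B_{2r}(x_0)$ whenever $r\le\sigma_1|x_0|$. If $|x_0|$ is large, then on this ball
\[
\kappa spV+Z_0\cdot\nabla V\ge\sigma V,\qquad\kappa aL+Z_0\cdot\nabla L\le-\sigma L,\qquad3\,\frac{Z_0\cdot x}{\jx^2}\ge1\ge\kappa ,
\]
and $\kappa spK+Z_0\cdot\nabla K=o(V)$. Thus $-Q(x,t)\ge c\,(V|t|^p+L|t|^q)$, and Lemma \ref{poh} gives
\begin{equation}\label{pinf}
\int_{B_r(x_0)}\big(V|u_n|^p+L|u_n|^q\big)dx\le C|x_0|\,r^{N-sp-1}\,T_{u_n}(x_0,r)^p .
\end{equation}
Suppose that \eqref{far} with $c_0=1/8$ fails for some indices $n_j$ and points $y_j$ with $|y_j|\to\infty$. Put $R_j=|y_j|/8$ and $v_j=R_j^d\,u_{n_j}(y_j+R_j\,\cdot)$. The $v_j$ are bounded in $\W$, satisfy \eqref{sub} on $B_4(0)$, and have $\int_{B_1(0)}|v_j|^{\ps}dx>\theta_0$. By $(H_3)$,
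\[
\int_{B_2(0)}|v_j|^p\,dx=R_j^{-sp}\int_{B_{2R_j}(y_j)}|u_{n_j}|^p\,dx\le o(1)\int V|u_{n_j}|^p\,dx\to0 ,
\]
so $v_j\to0$ a.e.\ in $B_2(0)$ along a subsequence. On $B_{4R_j}(y_j)$ we have $R_j^{-sp}\le CV$, and in case (b) also $R_j^{-a}\le CL$. Let $e_0=p$ in case (a) and $e_0=q$ in case (b). Then $N-de_0$ equals $sp$ or $a$, respectively, and rescaling \eqref{pinf} gives, for large $j$,
\[
\int_{B_r(x)}|v_j|^{e_0}\,dy\le Cr^{N-sp-1}\,T_{v_j}(x,r)^p\qquad\text{for }x\in B_2(0),\ r\le6\sigma_1 .
\]
Lemma \ref{iter} with $b=N-sp-1$ yields $v_j\to0$ in $L^{\ps}(B_1(0))$. This contradiction proves \eqref{far}.

\emph{Step 3: conclusion.} By \eqref{far}, Lemma \ref{reg} and \eqref{Tb}, we have $|u_n(x)|\le C|x|^{-d}$ for a.e.\ $|x|\ge R_0$. Since $d(\ps-p)=sp$, for $R\ge R_0$ we get
\[
\int_{|x|>R}|u_n|^{\ps}dx\le C\int_{|x|>R}|x|^{-sp}|u_n|^p\,dx\le\frac{C}{\inf_{|x|>R}|x|^{sp}V(x)} .
\]
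The right side tends to $0$ as $R\to\infty$. With Step 1, this shows that $u_n\to u$ in $L^{\ps}(\R^N)$. Now test the equation for $u_n$ with $u_n-u$. By \eqref{dom} and Proposition \ref{known}(i),(ii), $u_n\to u$ in $X$. The energies converge by \eqref{dom} and dominated convergence.
\end{proof}

\section{Proofs}

For Theorem \ref{T1} we need a bounded set of full index. The construction is that of \cite{MPSY}, adapted to $\R^N$.

\begin{lemma}\label{setE}
If $\lambda_k<\lambda_{k+1}$, then $\{\Psi\le\lambda_k\}$ contains a compact symmetric set $E$ with $i(E)=k$ that is bounded in $L^\infty(\R^N)$.
\end{lemma}

\begin{proof}
The set $A=\{v\in X:\int K|v|^p\,dx=1,\ \norm v^p\le\lambda_k\}$ has index $k$ and is compact in $L^p(K\,dx)$. By Proposition \ref{known}(v), the map $\widetilde G(v)=G(v)/\norm{G(v)}_{L^p(K\,dx)}$ sends $A$ into itself, and the denominators are bounded away from zero. Hence for each $j\ge1$ the set $\widetilde G^j(A)$ is compact in $X$ and has index $k$.

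Let $v$ range over a subset of $A$ that is bounded in $L^m$, with $m\ge\ps$. Put $u=G(v)$ and $f(t)=|\{|u|>t\}|$. Test the equation for $u$ with $(|u|-t)^+\operatorname{sign}u$. Since $K$ is bounded, the Sobolev and H\"older inequalities give
\[
(\tau-t)\,f(\tau)^{1/\ps}\le Cf(t)^{1/\ps+\chi-1/m}\quad\text{for }\tau>t\ge1,\qquad\chi=\frac{sp}{N(p-1)} .
\]
By Stampacchia's lemma \cite[Lemme 4.1]{Sta}, $f$ vanishes beyond a fixed level if $1/m<\chi$, decays exponentially if $1/m=\chi$, and is $O(t^{-1/(1/m-\chi)})$ otherwise. So $u$ stays bounded in $L^{m_1}$ for every $m_1\in[\ps,\infty]$ with $1/m_1>1/m-\chi$. Starting from $m=\ps$, we find $j$ such that $\widetilde G^j(A)$ is bounded in $L^\infty$. Take $E=\pi(\widetilde G^j(A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In both cases $a<dp'$, and in case (ii) $a<dq'$. By \cite{BMS} there is a positive, radial, nonincreasing function $U$ with $[U]^p=S$, $|U|_{\ps}=1$ and $U(x)\le C(1+|x|)^{-dp'}$. For $0<r\le1$ and $\delta/r$ small, put
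\[
U_\delta=\delta^{-d}U(\cdot/\delta),\qquad v=(U_\delta-U_\delta(r))^+,\qquad\theta=(\delta/r)^{dp'} .
\]
Then $v$ vanishes outside $B_r(0)$, $v\ge c\,\delta^{-d}$ on $B_\delta(0)$, and $U_\delta(r)\le C\delta^{-d}\theta$. Hence
\begin{gather*}
[v]^p\le S,\qquad\int v^{\ps}dx\ge1-\ps\,U_\delta(r)\int U_\delta^{\ps-1}dx\ge1-C\theta,\\
\int Lv^q\,dx\ge c\,\delta^a,\qquad\int v^{p-1}dx\le C\delta^dr^{sp}.
\end{gather*}
Choose $a_1$ with $a<a_1<\min\{sp,dp'\}$. Then $U_\delta^p\le C\delta^{a_1}|x|^{sp-a_1-N}$, so $\int v^p\,dx=o(\delta^a)$ as $\delta\to0$. We will always choose $r$ so that $\theta=o(\delta^a)$. For any fixed $C_3\ge0$ we then have
\[
g(\tau):=\Phi(\tau v)+C_3\theta\tau^p\le\frac{\tau^p}p\big(S+o(\delta^a)\big)-c\,\delta^a\tau^q-\frac{\tau^{\ps}}{\ps}\big(1-o(\delta^a)\big).
\]
The maximum of the right side over $\tau\ge0$ is attained in a fixed compact subset of $(0,\infty)$. So, for small $\delta$,
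\begin{equation}\label{level}
\max_{\tau\ge0}g(\tau)\le\frac sNS^{N/sp}-c\,\delta^a .
\end{equation}

If $\lambda<\lambda_1$, then $\Phi$ is bounded below by a positive constant on a small sphere about $0$. Take $r=1$. The mountain pass theorem, \eqref{level} and Proposition \ref{known}(iii) give a nontrivial solution.

Now let $\lambda_k\le\lambda<\lambda_{k+1}$ and $B_0=\{\Psi\ge\lambda_{k+1}\}$. Since $q,\ps>p$, we can fix $\rho>0$ with $c_1:=\inf\Phi(\rho B_0)>0$. Let $E$ be as in Lemma \ref{setE}, with $|u|\le M$ for $u\in E$. Let $\psi:\R^N\to[0,1]$ be smooth, equal to $0$ on $B_2(0)$ and to $1$ outside $B_3(0)$. Put $\psi_r=M\psi(\cdot/r)$ and
\[
u_r=\max\{-\psi_r,\min\{u,\psi_r\}\},\qquad u\in E .
\]
Then $|u_r|\le|u|$, $u_r=0$ on $B_{2r}(0)$, $u_r=u$ outside $B_{3r}(0)$, and
\[
|u_r(x)-u_r(y)|\le\max\{|u(x)-u(y)|,\,|\psi_r(x)-\psi_r(y)|\}.
\]
The map $u\mapsto u_r$ is odd, and it is continuous into $X$ by dominated convergence. For small $r$, uniformly on $E$,
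\[
\norm{u_r}^p\le1+Cr^{dp},\qquad\int K|u_r|^p\,dx\ge\frac1{\lambda_k}-Cr^N,\qquad\int L|u_r|^q\,dx\ge c .
\]
So for small $r$ the compact symmetric set $A_0=\{\pi(u_r):u\in E\}$ lies in $\Sigma\setminus B_0$. By monotonicity of the index and Proposition \ref{known}(iv), $i(A_0)=i(\Sigma\setminus B_0)=k$.

The functions $u_r$ and $v$ have disjoint supports. In the seminorm they interact only through pairs with one point in $B_r(0)$ and the other outside $B_{2r}(0)$. For these pairs we use
\[
|\alpha-\beta|^p\le|\alpha|^p+|\beta|^p+C(|\alpha|^{p-1}|\beta|+|\beta|^p).
\]
For $t,\tau\ge0$ this and Young's inequality give
\[
[tu_r+\tau v]^p-t^p[u_r]^p-\tau^p[v]^p\le C\big(t\tau^{p-1}\delta^d+t^pr^{dp}\big)\le C\big(t^pr^{dp}+\tau^p\theta\big).
\]
With a suitable $C_3$ in the definition of $g$, it follows that
\begin{equation}\label{split}
\Phi(tu_r+\tau v)\le g_0(t)+g(\tau),\qquad g_0(t)=\frac{t^p}p\Big(1-\frac\lambda{\lambda_k}+Cr^{dp}\Big)-c\,t^q .
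\end{equation}
If $\lambda>\lambda_k$, fix $r$ so small that $g_0\le0$. Then $\theta=O(\delta^{dp'})=o(\delta^a)$. If $\lambda=\lambda_k$, we are in case (ii), and we take $r=\delta^{(q-p)/(p(q-1))}$. Then
\[
\theta=\delta^{dq'}=o(\delta^a),\qquad\max_{t\ge0}g_0(t)\le Cr^{dpq/(q-p)}=C\delta^{dq'}=o(\delta^a).
\]
In either case, by \eqref{level}, we can fix $\delta$ so small that
\[
\max g_0\le c_1,\qquad\max g_0+\max g<\frac sNS^{N/sp}.
\]
The right side of the inequality in \eqref{split} tends to $-\infty$ as $t+\tau\to\infty$. Hence Theorem \ref{link} applies to $A_0$, $B_0$, $\pi(v)$, $\rho$ and a large $R$. It gives a Palais--Smale sequence at a level in $[c_1,\frac sNS^{N/sp})$, and Proposition \ref{known}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\Lambda>0$ and a sequence $\eps_n\searrow0$. Proposition \ref{minimax} gives stationary critical points $u_n$ of $\Phi_{\eps_n}$, radial in case (c), with $\Phi_{\eps_n}(u_n)\ge\Lambda$ and $\norm{u_n}\le C_\Lambda$. By Proposition \ref{comp}, a subsequence converges to a solution $u$ of \eqref{eq} with $\Phi(u)\ge\Lambda$. Since $\Lambda$ is arbitrary, the theorem follows.
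\end{proof}

\end{document}
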